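# SHEARING KERR-SCHILD PENCILS OF EINSTEIN METRICS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We classify the four-dimensional Kerr-Schild pencils of Einstein metrics with a shearing congruence, on an arbitrary base space-time. For a nonzero cosmological constant the classification is complete: apart from spaces of constant curvature, every pencil joins the Kaigorodov metric to the planar Schwarzschild-anti-de Sitter metric. In vacuum the list of Gergely and Perjés is incomplete, since a second twisting family exists alongside the Kóta-Perjés metrics. We prove that the two families exhaust the vacuum pencils outside an explicit finite set of values of the deformation parameter, and that this set cannot be reduced.

*PACS classification:* 04.20Jb

## 1. INTRODUCTION

Consider two Lorentzian metrics related by
$$\tilde g_{ab}=g_{ab}+Vl_al_b,\qquad l_al^a=0,\tag{1.1}$$
both satisfying $R_{ab}=\Lambda g_{ab}$, in signature $(-+++)$. The whole pencil $g_{ab}+MVl_al_b$, with $M$ constant, is then Einstein.

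The problem with a flat base is classical [1]. Algebraically special vacuum bases are treated in [2], and bases of constant curvature in [3]. Recent work on general bases [4] concerns algebraic types and congruences obeying the optical constraint.

The shearing vacuum problem was studied by Gergely and Perjés [5,6,7]. They integrated the optical equations in terms of a *deformation parameter* $\eta$. Write
$$s=\sin\eta,\qquad c=\cos\eta,\qquad \Sigma_B=r^c+B^2r^{-c}.$$
Their conclusion was that for $s^2\ne\frac12$ the only curved shearing pencils are the Kóta-Perjés metrics [8]
$$ds^2=2\omega\,dr+\Sigma_B(r^{1+s}dy^2+r^{1-s}dz^2)+\frac{M\omega^2}{\Sigma_B},\qquad \omega=du+2Bc\,y\,dz.\tag{1.2}$$
These reduce to Kasner metrics when the twist parameter $B$ vanishes.

We find a second vacuum family,
$$\begin{aligned}ds^2={}&(ry^2)^{1-s-c}du^2+(ry^2)^{1-s+c}dz^2+\frac{2\omega}{y}\,d(ry)+\Sigma_Br^{1+s}dy^2+\frac{My^{s-3}\omega^2}{\Sigma_B},\\ \omega={}&y^{2-s}(y^{-c}du+By^cdz),\end{aligned}\tag{1.3}$$
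and, for $\Lambda<0$, the pencils
$$ds^2=R^4ds_3^2-\frac{12}{\Lambda R^2}(dR-dW)^2.\tag{1.4}$$
Here $ds_3^2$ is one of
$$dY^2+2\,dU\,dW+M\,dU^2,\qquad [dY-(W+v(U))dU]^2+2Y\,dU\,dW+MY^2dU^2,\tag{1.5}$$
with $v$ an arbitrary function.

**Theorem.** *Let the metrics (1.1) be smooth and Einstein with the same $\Lambda$, and let $V$ and the shear of $l$ be nonzero. Near each point of a dense open set, $\eta$ is constant and the following statements hold, up to coordinates and an affine change of $M$.*

*(a) If $\Lambda\ne0$, either all members have constant curvature, or $\Lambda<0$ and the pencil is (1.4).*

*(b) If $\Lambda=0$, $l$ is twisting and $s^2\neq\frac12$, the pencil is (1.2) or (1.3) with $B\ne0$.*

*(c) If $\Lambda=0$, $l$ is curl-free and*
$$|\tan(\eta/2)|\notin\{\tfrac12,\ 1,\ 2,\ 3,\ \sqrt2\pm1,\ \sqrt6\pm1\},\tag{1.6}$$
*the pencil is (1.2) or (1.3) with $B=0$.*

*(d) Conversely, (1.2)-(1.4) are Einstein. At every value excluded in (b) or (c) there are further vacuum pencils.*

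Parts (b) and (c) correct the results of [6] and [7]. We use two ideas from [6]: the radial equations are solved by finite series, and independent powers of $r$ are then separated.

The curl-free vacuum problem was also studied by Kupeli and Bilge [9]. We know these papers through the account in [7], according to which Bilge met the exceptional value $|s|=\frac45$. Some of our curl-free vacuum metrics may occur there, and no priority is claimed for them individually.

Secs. 2 and 3 contain the field equations and three lemmas. Parts (a) and (c) are proved in Sec. 4, and part (b) in Secs. 5-7. The excluded values are taken up in Sec. 8. Throughout, we shrink the neighbourhood so that any function on which a case distinction rests vanishes either everywhere or nowhere.

## 2. THE FIELD EQUATIONS

The map (1.1) changes $R_{ab}l^al^b$ by a nonzero multiple of $V|\nabla_ll|^2$, so $l$ is geodesic [4,5]. Take $l=\partial_r$ with $r$ affine. Then $\omega=l_adx^a$ is a form on the space of rays. Complete it to a coframe $\omega,\theta^1,\theta^2$ there, with dual frame $E_0,E_1,E_2$. The metric is
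$$ds^2=2\omega(dr+H\omega)+h_{ij}(\theta^i+\beta_i\omega)(\theta^j+\beta_j\omega).\tag{2.1}$$
The Kerr-Schild map is $H\to H+\Phi$ with $\Phi=V/2$. We denote the resulting changes by $\delta$, and $\partial_r$ by a prime.

Let $n^\circ=E_0-\beta_iE_i$ and $n=n^\circ-Hl$. On the screen spanned by $E_1,E_2$ we identify vectors with forms and put
$$F=d\omega,\qquad a=d\omega(n,\cdot),\qquad \zeta=\tfrac12(\beta'-a),\qquad \xi=dH-Ha.$$
For an $r$-independent screen vector $X$, Koszul's formula gives
$$\begin{gathered}\nabla_lX=\nabla_Xl=LX+\zeta(X)l,\qquad \nabla_Xn=KX-\zeta(X)n,\\ \nabla_ln=-\zeta,\qquad \nabla_nl=\zeta+a+H'l,\qquad \nabla_nn=-H'n-\xi .\end{gathered}$$
Here $L=S+\varpi J$, where $S=\frac12h^{-1}h'$, $J$ is the rotation by a right angle and $\varpi$ is the twist. Also $K=K^\circ-HL^T$, with $K^\circ$ symmetric and independent of $H$.

Let $\theta={\rm tr}L$. The Ricci identities yield
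$$\begin{aligned}
R_{ll}={}&-\theta'-{\rm tr}L^2,\\
R_{lX}={}&(\zeta'+\theta\zeta+{\rm div}L-d\theta)(X)+F(\zeta+a,X),\\
(R_{ij})={}&(\mathcal K+{\rm tr}LK-\theta\,{\rm tr}K)\mathbf 1-\mathcal M-\mathcal M^T,\qquad \mathcal M=K'+LK+\zeta\otimes\zeta+\hat\nabla\zeta,\\
R_{nX}={}&({\rm div}K-d\,{\rm tr}K-\zeta\,{\rm tr}K-\mathcal L_n\zeta+dH'-H'a)(X)\\&-a(KX)-\xi(LX)-F(\xi+H\zeta,X),\\
R_{nn}={}&-n({\rm tr}K)-{\rm tr}K^2-H'{\rm tr}K-{\rm div}\,\xi+\xi\cdot(a-2\zeta).
\end{aligned}\tag{2.2}$$
The screen connection is $\hat\nabla$. Its curvature $\mathcal K$ contains $H$ only through the term $-4H\varpi^2$.

When $\theta\neq0$, the equation $R_{ln}=\Lambda$ follows from the first three by the contracted Bianchi identity. The only term quadratic in $H$ is $H^2R_{ll}$ in $R_{nn}$. Thus the equations for $\Phi$ are linear, as found by Xanthopoulos [10].

We first recover the optical solution of [5]. With $\mathcal V=\Phi\sqrt{\det h}$, the equations $\delta R_{ij}=0$ read
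$$[\mathcal V(S-\tfrac12\theta\mathbf 1)]'=0,\qquad(\mathcal V\theta)'=4\varpi^2\mathcal V.$$
The eigendirections of $S$ are therefore independent of $r$, and we choose $E_1,E_2$ along them. Let $S_1\ne S_2$ be the eigenvalues and $\lambda=\mathcal V'/\mathcal V$. Then $R_{ll}=0$ becomes
$$2\lambda\theta=\theta^2+(S_1-S_2)^2+4\varpi^2.$$
In particular $\lambda\theta\ne0$. Differentiating, and using $\varpi'=-\theta\varpi$, we get $\lambda'=-\lambda^2$. Choose the origin and direction of $r$ so that $\lambda=1/r>0$. With a dot for the derivative in $x=\ln r$,
$$S_{1,2}=\frac{1+t\pm s}{2r},\qquad \varpi=\frac q{2r},\qquad t^2+q^2=c^2=1-s^2,\qquad \dot s=0,\quad \dot t=q^2,\quad \dot q=-tq.$$

After rescaling $l$ and the $E_i$, we have $h={\rm diag}(A_1^2,A_2^2)$ and
$$A_{1,2}^2=\Sigma r^{1\pm s},\qquad \Phi=\Phi_0/\Sigma,\qquad t=\dot\Sigma/\Sigma,\qquad q=f/\Sigma,$$
where $\Phi_0$ is independent of $r$. There are two cases.

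- Curl-free rays: $\Sigma=r^c$, $f=0$ and $\omega=du$.
- Twisting rays: $\Sigma=\cosh cx$ and $f=c>0$. Here we take $E_0$ in the kernel of $d\omega$.

In both cases
$$[E_1,E_2]=-fE_0+\gamma_2E_1-\gamma_1E_2,\qquad [E_0,E_i]=b_{ij}E_j.\tag{2.3}$$
Every equation has a *mirror image*, obtained by $1\leftrightarrow2$, $s\to-s$, $f\to-f$. The Jacobi identity includes
$$E_0\gamma_1-b_{11}\gamma_1+E_1b_{22}-(E_2+\gamma_2)b_{12}=0.\tag{2.4}$$

In the orthonormal frame $e_i=E_i/A_i$ we use the following quantities and their mirror images:
$$\begin{gathered}\alpha_1=A_1a_1=f\beta_2,\qquad \Gamma_1=\gamma_1+\alpha_1,\qquad \zeta_1=\tfrac12(A_1\beta_1'-a_1),\qquad \kappa_1=(E_1\ln A_2+\Gamma_1)/A_1,\\
k_1=n^\circ\ln A_1-b_{11}-E_1\beta_1-\beta_2\Gamma_2,\qquad j_1=r^s(b_{21}+E_2\beta_1-\beta_1\Gamma_2).\end{gathered}$$
The matrix $K^\circ$ has diagonal entries $k_i$ and off-diagonal entry $-\frac12(j_1+j_2)$. With $K_i=k_i-HS_i$,
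$$\begin{aligned}
R_{12}={}&(\partial_r+\tfrac12\theta)(j_1+j_2)-\varpi(k_1-k_2)-2\zeta_1\zeta_2-(e_1-\kappa_1)\zeta_2-(e_2-\kappa_2)\zeta_1,\\
\tfrac12(R_{22}-R_{11})={}&(K_1-K_2)'+S_1K_1-S_2K_2+\varpi(j_1+j_2)\\&+(e_1-\kappa_1+\zeta_1)\zeta_1-(e_2-\kappa_2+\zeta_2)\zeta_2,\\
\tfrac12(R_{11}+R_{22})={}&-(\partial_r+\theta)(K_1+K_2)-4H\varpi^2+\varpi(j_1-j_2)\\&-\textstyle\sum_i[(e_i+\kappa_i)(\kappa_i+\zeta_i)+\zeta_i^2].
\end{aligned}\tag{2.5}$$
The function $H$ enters $R_{ii}$ only as $2S_i(\Sigma H)'/\Sigma$. Hence two field equations are free of $H$:
$$R_{12}=0,\qquad \mathcal D\equiv r(S_2R_{11}-S_1R_{22})=-s\Lambda.\tag{2.6}$$

Using $R_{lX}=0$ and writing $\phi_i=(e_i-a_i)\Phi$, the remaining Kerr-Schild equations are the vanishing of
$$\begin{aligned}\delta R_{n1}={}&(e_1-a_1)\Phi'+(S_2-S_1)e_1\Phi+2\varpi e_2\Phi\\&+2\Phi[e_1S_2-(S_1-S_2)\kappa_1+S_1a_1+2\varpi\zeta_2],\end{aligned}\tag{2.7}$$
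$$\begin{aligned}\delta R_{nn}={}&n^\circ(\Phi\theta)+(\Phi\partial_r-\Phi')(k_1+k_2)+2\Phi(S_1k_1+S_2k_2)\\&-\textstyle\sum_i(e_i+\kappa_i+2\zeta_i-a_i)\phi_i.\end{aligned}\tag{2.8}$$

We shall use the abbreviations
$$\begin{gathered}\psi_a=E_a\ln|\Phi_0|,\qquad q_\pm=qr^{\pm s},\qquad P=1+c,\\ \sigma=s/P=\tan(\eta/2),\qquad p_{1,2}=\tfrac12(P\pm s),\qquad w_i=1-2p_i.\end{gathered}$$

## 3. THE DEFORMATION PARAMETER

We need three lemmas.

(i) The parameter $\eta$ is constant.

(ii) Twisting rays require $\Lambda=0$.

(iii) If $s^2\ne\frac12$, any Einstein metric that differs from a member of the pencil only in $H$, and has the same $\Lambda$, belongs to the pencil.

The equation $R_{l1}=0$ is
$$\begin{aligned}\ddot\beta_1+(1+s+2t)\dot\beta_1&+q^2\beta_1-q_-[2\dot\beta_2+(1-2s+t)\beta_2]\\&=\frac{2r^{-s}}\Sigma[E_1(rS_2)-s(E_1\ln A_2+\gamma_1)]-\frac{E_2q}\Sigma.\end{aligned}\tag{3.1}$$
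For curl-free rays it is solved by quadratures. For twisting rays, the system for $r^{s/2}\beta_1$ and $r^{-s/2}\beta_2$ has coefficients analytic in $r^{-c}$, so $r=\infty$ is a regular singular point.

In either case the $\beta_i$ and their frame derivatives are convergent sums of powers of $r$, with coefficients polynomial in $x$. The powers in $\beta_1$ are among $r^{-2Nc}$ and $r^{-s-(2N+1)c}$ with $N\geq 0$, and these divided by $r^{1+c}$. Eqs. (2.6) extend to all $r>0$ by analyticity.

To prove (i), suppose $d\eta\ne0$. The rays on which $1,s,c$ are rationally independent are then dense. On such a ray the $r^0$ term of $\beta_i$ has no logarithm.

Collect the terms $x^2r^{-2p_1}$ of $\mathcal D$. The terms containing $f$ have either another power of $r$ or a lower power of $x$. The contributing parts are
$$\begin{gathered}A_1\kappa_1\simeq xE_1p_2,\qquad\zeta_1\simeq-\sigma\kappa_1,\qquad \beta_1\simeq\frac{2r\zeta_1}{w_1A_1},\\ k_1\simeq x\beta_1E_1p_1,\qquad k_2\simeq-x\beta_1E_1p_2.\end{gathered}$$
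Substituted in (2.5), they give the term
$$\tfrac14s(\sigma-1)(\sigma-2)(E_1\eta)^2x^2/A_1^2$$
of $\mathcal D$. Since $\sigma$ is irrational on our ray, $E_1\eta=0$. Likewise $E_2\eta=0$.

For twisting rays, (2.3) now gives $E_0\eta=0$. For curl-free rays, the term $x/r$ of $\mathcal D$ gives $p_2E_0p_1=p_1E_0p_2$, with the same consequence. This proves (i).

For twisting rays the same expansions show that $r\mathcal D$ grows at most like $1+r^{|s|-c}$ times a power of $x$. It cannot equal $-s\Lambda r$ unless $\Lambda=0$, which is (ii).

In (iii), the difference of the two functions $H$ is $\nu\Phi$ with $\nu'=0$. Eq. (2.7) gives $(s+t)E_1\nu=q_+E_2\nu$ and its mirror image. For $s\ne\pm c$ these force $E_1\nu=E_2\nu=0$. Then (2.8) gives $E_0\nu=0$.

## 4. THE CURL-FREE FIELDS

For $f=0$, Eq. (3.1) has the integral
$$A_1\zeta_1=-\sigma\gamma_1+h_1r^{-P},\qquad \beta_1=2\int\frac{\zeta_1}{A_1}\,dr,$$
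with $h_1$ independent of $r$. We absorb the additive integration function of $\beta_i$ in $E_0$. Eq. (2.7) reduces to
$$w_1\psi_1=2s\gamma_1,\qquad w_2\psi_2=-2s\gamma_2.\tag{4.1}$$
Eqs. (2.5) give
$$\mathcal D=\frac Pr(p_2b_{11}-p_1b_{22})+\mathcal D_1-\mathcal D_2,\qquad r^PR_{12}=\mathcal R_1+\mathcal R_2-2r^P\zeta_1\zeta_2,$$
where $\mathcal D_2$ and $\mathcal R_2$ are the mirror images of
$$\begin{aligned}\mathcal D_1={}&r^{-2p_1}\Big\{\frac{s(\sigma-2)}{w_1}(E_1\gamma_1+\sigma\gamma_1^2)-2p_2h_1^2r^{-2P}\\&\qquad+r^{-P}\Big[\frac{2w_1}{w_1-P}(p_2E_1-p_1\gamma_1)+4\sigma p_2\gamma_1\Big]h_1\Big\},\\
\mathcal R_1={}&\tfrac12(3p_1-p_2)b_{21}r^{-w_1}+(E_2-\gamma_2)\Big[\frac{w_2h_1}{w_1-P}r^{-P}-\frac{\sigma(1+s)}{w_1}\gamma_1\Big].\end{aligned}\tag{4.2}$$
If a denominator vanishes, the corresponding term is replaced by one with the same power of $r$ and a coefficient linear in $x$.

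The exponents of $1/r$ in $\mathcal D$, multiplied by $1+\sigma^2$, are
$$1+\sigma^2,\qquad 2\pm2\sigma,\qquad4\pm2\sigma,\qquad6\pm2\sigma.\tag{4.3}$$

**The vacuum fields.** Under (1.6) the seven numbers (4.3) are distinct, and so are $0,w_1,w_2$. Eqs. (2.6) give
$$h_i=b_{12}=b_{21}=0,\qquad b_{ii}=p_ib_0,\qquad E_1\gamma_1=-\sigma\gamma_1^2,\qquad E_2\gamma_2=\sigma\gamma_2^2$$
for some function $b_0$. The constant term of $r^PR_{12}$, together with the integrability condition of (4.1), yields
$$E_2\gamma_1=(\sigma/w_2-1)\gamma_1\gamma_2,\qquad E_1\gamma_2=-(\sigma/w_1+1)\gamma_1\gamma_2.$$
Applying $[E_1,E_2]$ to $\gamma_1$, we find $\sigma\gamma_1^2\gamma_2/(w_1w_2)=0$. By the mirror symmetry we may take $\gamma_2=0$.

The $r^{-P}$ term of (2.8) gives $\psi_0=(1+P)b_0$. The commutator $[E_0,E_1]$ applied to $\ln|\Phi_0|$, combined with (2.4), then gives $(w_1-P)E_1b_0=0$. The mirror image of (2.4) gives $E_2b_0=0$. Thus $b_0$ depends only on $u$.

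A rescaling $\omega\to N\omega$, $r\to r/N$, $\theta^i\to N^{p_i}\theta^i$ with $N=N(u)$ removes $b_0$. Then $E_0\gamma_1=E_2\gamma_1=0$, and either $\gamma_1=0$ or $\gamma_1=1/(\sigma y)$ with $dy=\theta^1$. In each case the frame is fixed up to coordinates, so by (iii) there is at most one pencil.

The first pencil is (1.2) with $B=0$. The second is (1.3) with $B=0$. Indeed, (1.3) is shown to be vacuum in Sec. 6, and in the gauge $\omega=du$ it has $\gamma_2=0$ and $\gamma_1\propto p_2(s+c)\ne0$. This proves part (c).

**The fields with $\Lambda\ne0$.** By (ii) these are curl-free. One of the numbers (4.3) must vanish, so up to the mirror symmetry $\sigma=1,-2$ or $-3$.

For $\sigma=-2$, the power multiplying $h_1^2$ occurs only once, so $h_1=0$. No constant term is left in $\mathcal D$, a contradiction.

For $\sigma=1$, the terms $x/r$, $r^{-2}$ and $r^0$ of $\mathcal D$ and the constant term of $rR_{12}$ give
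$$E_2h_2=0,\qquad E_1\gamma_1=-\gamma_1^2-2h_2^2,\qquad \Lambda=3(E_2\gamma_2-\gamma_2^2),\qquad E_2\gamma_1=0.$$
The commutator applied to $\gamma_1$ yields $\gamma_2(\gamma_1^2+2h_2^2)=0$. As $\Lambda\ne0$, we have $\gamma_2\ne0$, so $\gamma_1=h_2=0$. Consequently
$$R(l,E_i)l=(S_i'+S_i^2)E_i+[(\partial_r+S_i)(A_i\zeta_i)]\,l=0,$$
that is, $\Psi_0=\Psi_1=0$.

By the Goldberg-Sachs theorem [11], a repeated principal null direction of a nonzero Weyl tensor in an Einstein space is shear-free. Hence the Weyl tensor vanishes for every member of the pencil, and the curvature is constant.

For $\sigma=-3$ we have $(p_1,p_2)=(-\frac15,\frac25)$. The equation for $\mathcal D$ gives
$$h_2=0,\qquad h_1^2=-\tfrac34\Lambda,\qquad\gamma_1=0,\qquad E_2\gamma_2=-3\gamma_2^2,\qquad b_{ii}=p_ib_0.$$
In particular $\Lambda<0$. The equation $R_{12}=0$ gives
$$b_{21}=0,\qquad E_1\gamma_2=0,\qquad b_{12}=-\tfrac{25}3h_1\gamma_2.$$
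The shifts are $\beta_1=\frac53h_1r^{6/5}$ and $\beta_2=-30\gamma_2r^{1/5}$.

If $\gamma_2=0$, Eq. (2.4) and its mirror image make $b_0$ a function of $u$, which we remove. Then $\theta^1=dz$ and $\theta^2=dY$. Put
$$R=r^{1/5},\qquad W=R+h_1z/3,\qquad U=5u.$$

If $\gamma_2\ne0$, use $y=1/(3\gamma_2)$ as a coordinate. Then $\theta^1=y^{1/3}(dz-X\,du)$ with $X=X(u,z)$, and $\theta^2=dy-Q\,du$. Hence
$$b_{11}=-\frac Q{3y}-X_z,\qquad b_{22}=-Q_y,\qquad b_{12}=-y^{-1/3}Q_z.$$
Our conditions give $X_{zz}=0$ and
$$Q=\left(\tfrac{25}9h_1z+v_0(u)\right)y^{-2/3}-\tfrac65X_zy.$$
The rescaling by $N(u)$ removes $X_z$, and a $u$-dependent translation of $z$ removes $X$. Put
$$R=r^{1/5}y^{-1/3},\qquad Y=\tfrac35y^{5/3},\qquad W=R+h_1z/3,\qquad U=\tfrac{25}3u.$$
In both cases (2.1) agrees with (1.4) up to a multiple of $du^2$.

It remains to see that (1.4) is Einstein. For the second metric (1.5), use the coframe
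$$dY-(W+v)dU,\qquad Y\,dU,\qquad dW+\tfrac12MY\,dU.$$
Its nonzero connection forms are $\pm dU$ and $\pm\frac12M\,dU$. Thus $ds_3^2$ is flat, and $dW$ is parallel with squared norm $-M$. The same is evident for the first metric (1.5).

For $M>0$ write $W=\sqrt M\,T$, with $T$ a Minkowski time, and remove the term $dR\,dT$. This gives the planar Schwarzschild-anti-de Sitter metric with area radius $R^2$. By analyticity (1.4) is Einstein for all $M$. At $M=0$ it is the Kaigorodov metric [12]. Lemma (iii) completes the proof of part (a).

## 5. THE SHIFT EQUATIONS

In Secs. 5-7 the rays twist, $\Lambda=0$ and $s\ne\pm c$. Since $f$ is constant, $b_{22}=-b_{11}$. Eq. (2.7) becomes
$$\dot\alpha_1+(1-s+2t)\alpha_1=q_+(\alpha_2-\psi_2)+(s+t)\psi_1+2s\gamma_1.\tag{5.1}$$
With its mirror image this is a linear system for $(\alpha_1,\alpha_2)$. The general homogeneous solution is
$$\frac{q^2}r\Big[h_1\big(q,\,-(s+t)r^{-s}\big)+h_2\big((t-s)r^s,\,q\big)\Big].\tag{5.2}$$

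Put $\epsilon=t+c$ and $p=1-s+2c$. For $\psi_2=\gamma_2=0$ there is the solution $(\alpha_1,\alpha_2)=(Y,-q_-X)$, where
$$\begin{aligned}X&=\chi+\mu\epsilon(p-\epsilon),\\ Y&=(s-2+t)\chi+\mu[\epsilon^3-(1+3c)\epsilon^2+(1+c)p(\epsilon+s-1)],\\ \psi_1&=(s-3)\chi-(1-s)(1+c)p\mu,\\ \gamma_1&=(3-2s)\chi+(1-s)(1+c-\tfrac12s)p\mu.\end{aligned}\tag{5.3}$$
Its mirror image has amplitudes $\chi^*,\mu^*$. All amplitudes are functions on the space of rays.

The map $(\chi,\mu)\mapsto(\psi_1,\gamma_1)$ has determinant $-\frac12s(1-s)^2(3+5s)$. For $|s|\ne\frac35$, the general solution is therefore the sum of (5.2), (5.3) and the mirror image of (5.3).

At $s=-\frac35$ the $h_2$ solution already lies in the family (5.3). Differentiation in $s$ supplies the missing solution, which is $x$ times the $h_2$ solution plus a polynomial pair of the same degrees as (5.3). At this value we let $h_2$ denote its amplitude. The value $s=\frac35$ is the mirror case.

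**Lemma.** *We have $h_1=h_2=0$. Also $\mu=\mu^*=0$, unless $s/c$ is an odd integer, in which case $\mu^*$ is a fixed nonzero multiple of $\mu$.*

*Proof.* Continue $R_{12}=0$ to complex $x$, near a zero $x_N=i\pi(N+\frac12)/c$ of $\Sigma$. With $d=x-x_N$ we have $t\simeq1/d$ and $q\simeq\mp i/d$.

Suppose the shift has a triple pole there. Then $u_i=A_i\beta_i$ is of order $d^{-5/2}$, and (5.1) gives $u_2\simeq\mp iu_1$. It follows that
$$\zeta_i\simeq\kappa_i\simeq-\frac{u_i}{rd},\qquad j_1\simeq j_2\simeq\mp\frac{iu_1^2}{rd},\qquad k_1\simeq-k_2\simeq-\frac{u_1^2}{rd}.$$
Hence $R_{12}\simeq\pm10iu_1^2/(rd)^2\neq0$, a contradiction.

The triple poles must therefore cancel for every integer $N$:
$$\mu+C_1\mu^*z_1^N+C_2h_1z_2^N+C_3h_2(z_1z_2)^N=0,\qquad z_1=-e^{i\pi s/c},\quad z_2=-e^{-i\pi/c}.\tag{5.4}$$
The $C_i$ are nonzero constants. Two cases are settled by (5.4) alone.

- At $s=-\frac35$, $C_3$ is replaced by a nonconstant linear function of $N$, and $1,z_1,z_2$ are distinct. All four amplitudes vanish, and likewise at $s=\frac35$.
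- If $3c=2\pm s$, the numbers $s/c$, $1/c$ and $(1\pm s)/c$ are irrational. The four bases in (5.4) are distinct, and again all amplitudes vanish.

Otherwise take $s>0$ and expand $r\mathcal D$ at $r=0$. Up to nonnegative multiples of $2c$, the exponents are as follows.

| Terms | Exponents |
|---|---|
| free of $h_i$ | $0,\ c\pm s$ |
| linear in $h_1$ | $2c-1-s,\ 3c-1$ |
| linear in $h_2$ | $2c-1+s,\ 3c-1$ |
| $h_1h_2$ | $4c-2$ |
| $h_1^2$ | $3c-2-s$ |
| $h_2^2$ | $3c-2+s$ |

The exponent $3c-2-s$ occurs only in the term $-2r^2S_2\zeta_1^2$. Its coefficient is a nonzero multiple of
$$(1-c-s)(s-c)^2(2c-1-s)^2h_1^2,$$
so $h_1=0$. The exponent $3c-2+s$ is then isolated as well, and gives $h_2=0$. The assertion about $\mu,\mu^*$ follows from (5.4). ∎

We can now group the terms by powers of $r^s$:
$$-frR_{12}=r^{-s}\mathcal P+q\mathcal P_0+r^s\mathcal P_1,\qquad -fr\mathcal D=q_-\mathcal T+\mathcal T_0+q_+\mathcal T_1.\tag{5.5}$$
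The six coefficients are polynomials in $t$. The polynomials $\mathcal P$ and $\mathcal T$ involve only (5.3) and $b_{12}$. For that part of the solution put
$$\begin{gathered}\Gamma=Y+\gamma_1,\qquad Z=-\tfrac12[\psi_1+(1+s+2t)X],\qquad W=\tfrac12(Y_t+X),\\ G=fb_{12}+E_1Y-Y\Gamma+q^2X^2.\end{gathered}$$
Then
$$A_1\zeta_1=Z,\quad A_2\zeta_2=q_-W,\quad fk_1=q_-(Y-E_1)X,\quad fk_2=-q_-\Gamma X,\quad f(j_1+j_2)=r^{-s}G,$$
and (2.5) gives
$$\mathcal P=-\tfrac12E_1\dot Y-\tfrac12(1-2s+t)G+q^2\left[W(2Z+\Gamma+2Y)-X(\tfrac12\Gamma+\tfrac52Y+3Z+2sX)\right].\tag{5.6}$$

## 6. THE TWISTING METRICS

Here we assume $\mu=\mu^*=0$. This is justified for odd $s/c$ in Sec. 7. We have
$$\alpha_1=(s-2+t)\chi+q_+\chi^*,\quad \Gamma_1=(1-s+t)\chi+q_+\chi^*,\quad A_1\zeta_1=(1-s-t)\chi-q_+\chi^*.$$
Introduce
$$\begin{gathered}D=E_1\chi+\chi^2,\qquad C=fb_{12}-(1+s)D+(2s^2-4s+3)\chi^2,\\ \Pi=E_1\chi^*+E_2\chi,\qquad\Delta=E_1\chi^*-E_2\chi.\end{gathered}$$
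The parts of the connection containing no factor $r^{\pm s}$ are
$$\begin{aligned}f(j_1+j_2):&\quad q[\Pi+2(1-2t)\chi\chi^*],\\ f(j_2-j_1):&\quad q\Delta,\\ f(k_1+k_2):&\quad (t-2)\Delta-s\Pi+2s(1-2t)\chi\chi^*,\\ f(k_1-k_2):&\quad -2fb_{11}+(t-2)\Pi-s\Delta+(6-4s^2+2t-4t^2)\chi\chi^*.\end{aligned}$$
Together with (5.6) these give
$$\begin{aligned}2frR_{12}={}&r^{-s}[s(4-5s)D+(1-2s+t)C]\\&+r^s[s(4+5s)D^*-(1+2s+t)C^*]\\&+q[2fb_{11}+\Pi-s\Delta-4c^2\chi\chi^*].\end{aligned}\tag{6.1}$$

The functions $r^{\pm s}$, $tr^{\pm s}$ and $q$ are linearly independent. Hence $C$, $C^*$ and the last bracket vanish, and $D=0$ unless $s=\frac45$. The other equations then reduce to
$$\begin{aligned}fr\mathcal D={}&s(t+c^2)(\tfrac32\Delta-4s\chi\chi^*),\\ \frac{fr}\Phi\delta R_{nn}={}&(1+t)(f\psi_0-3\Delta-s\Pi+6s\chi\chi^*)\\&+(3-4s^2)\Delta-s\Pi-10sc^2\chi\chi^*.\end{aligned}\tag{6.2}$$
Their vanishing yields
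$$\begin{gathered}E_2\chi=-\tfrac13(1+s)(3+s)\chi\chi^*,\qquad E_1\chi^*=-\tfrac13(1-s)(3-s)\chi\chi^*,\\ fb_{11}=\tfrac13(9-s^2)\chi\chi^*.\end{gathered}$$

For $s\ne\frac45$, the commutator $[E_1,E_2]$ applied to $\chi$ gives
$$fE_0\chi=-\tfrac19s(s^3+6s^2+2s-12)\chi^2\chi^*.$$
The Jacobi identity (2.4), multiplied by $f$, becomes
$$\tfrac29s^2(1-s)(3+s-s^2)\,\chi^2\chi^*=0.\tag{6.3}$$
The numerical factor is positive. For $s=\frac45$ we use the mirror image instead. Thus $\chi\chi^*=0$.

Allowing either sign of $s$, we may take $\chi^*=0$. Then
$$b_{11}=b_{21}=\gamma_2=\psi_2=\psi_0=E_2\chi=0.$$
The commutator $[E_0,E_1]$ applied to $\ln|\Phi_0|$ gives $E_0\chi=0$. Sec. 7 shows that $D=0$ also at $s=\frac45$.

If $\chi=0$, then $\theta^1$ and $\theta^2$ are closed and $d\omega=c\,\theta^1\wedge\theta^2$. By (iii) we obtain the known vacuum pencil (1.2).

If $\chi\ne0$, then $\chi=1/y$ with $dy=\theta^1$. All structure functions are given functions of $y$, so the frame is unique up to coordinates. It is realized by
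$$\begin{gathered}E_1=\partial_y,\qquad E_2=y^{s-1}(y^{-c}\partial_z-y^c\partial_u),\\ cE_0=y^{s-2}[(s-2+c)y^{-c}\partial_z-(s-2-c)y^c\partial_u],\end{gathered}$$
and $\Phi_0\propto y^{s-3}$. For $H$ a constant multiple of $\Phi$, the metric (2.1) is one half of (1.3) with $B=1$.

The constant factor is absorbed by scaling $y,u,z$ and $M$. The scaling $(r,y)\to(\lambda r,y/\lambda)$, with a scaling of $z$, gives $B$ any nonzero value.

To verify the vacuum equations, put $w=ry^2$, $\varrho=ry$ and
$$d\bar u=du+\varrho^{s+c-1}d\varrho,\qquad d\bar z=dz+B\varrho^{s-c-1}d\varrho,\qquad dv=\Sigma_Br^{s-1}dr.$$
The member $M=0$ of (1.3) becomes
$$-dw\,dv+w^{1-s-c}d\bar u^2+w^{1-s+c}d\bar z^2.$$
This is a vacuum plane wave, because the sum of the exponents $\frac12(1-s\pm c)$ equals the sum of their squares. The Kerr-Schild equations hold by Sec. 2, (5.1) and (6.2). Thus (1.3) is vacuum, and by analyticity it remains so for all $\eta$ and $B$. Lemma (iii) excludes any other $H$.

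The twisting metrics (1.3) with $M\ne0$ are not locally isometric to any metric (1.2). To see this, first take $B=0$ and $c>0$, and write $m=M\varrho^{s-1}$, $\Omega=r^{1+s+c}y^2$. A $\varrho$-dependent shift of $u$ gives
$$ds^2=\Omega\Big[\frac{dy^2}{y^2}-\frac{d\varrho^2}{(1+m)\varrho^2}\Big]+(1+m)w^{1-s-c}du^2+w^{2p_2}dz^2.$$
The eigenvalues of $w^{-p_2}\nabla\nabla w^{p_2}$ on the $(y,\varrho)$ surface are, up to sign, eigenvalues of the curvature operator. Their sum and product are
$$-\frac{cp_2m}{2\Omega},\qquad-\frac{p_2^2m}{2\Omega^2}\big[(1-p_2)(1+s+2c)+p_1(1+s)m\big].$$
These are functionally independent. By continuity there are two independent curvature invariants for small $B$, and by scaling for all $B\ne0$. The invariants of (1.2), in contrast, depend only on $r$.

## 7. THE VANISHING OF THE RESONANT TERMS

Three cases were postponed. Their exclusion completes the proof of part (b).

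**The value $s=\frac45$, with $\chi^*=0$.** Eqs. (2.5) give $\Sigma H=\frac52Dr^{1/5}+\nu\Phi_0$ with $\nu'=0$. Put $\nu_a=\Phi_0E_a\nu$.

Collect the terms $r^{-8/5}$ at infinity in $A_1R_{n1}$, $A_2R_{n2}$ and $R_{nn}$. Only $\nu$ and $j_2\simeq2Dr^{-4/5}$ contribute, and we get
$$\nu_1=0,\qquad\nu_2=\tfrac52E_1D+\tfrac{11}2\chi D,\qquad\nu_0+\chi\nu_2=\tfrac58D^2.$$
The commutators applied to $\nu$ give
$$E_1\nu_2=-3\chi\nu_2-\tfrac38D^2,\qquad E_1\nu_0=-\tfrac{11}5\chi\nu_0-(3D-\tfrac95\chi^2)\nu_2.$$

Suppose $D\ne0$. The second equation reduces to $E_1D=-\frac{51}{25}\chi D$, and the first then to $D=\frac{16}{775}\chi^2$. Differentiating the latter gives $E_1D=2(\frac{16}{775}-1)\chi D$, a contradiction. Hence $D=0$.

**The values $s/c=5,7,9,\dots$** As $r\to0$, $\epsilon$ is of order $r^{2c}$. Eqs. (5.5) therefore force $\mathcal P=O(\epsilon^3)$ and $\mathcal T=O(\epsilon^2)$. Put
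$$\mathcal E=E_1\mu+(2-s)\mu\chi+(1-s)(1+c+\tfrac12s)p\mu^2.$$
By (5.3) and (5.6), the coefficient of $\epsilon^2$ in $\mathcal P$ is
$$\tfrac12(1+3c)(1-2s+3c)\big[\mathcal E+(1+c)p^2\mu^2\big].$$
The combination $\mathcal T+(1-s+t)\mathcal P_t$ contains neither $b_{12}$ nor $E_1\chi$. At $\epsilon=0$ it equals
$$\tfrac12scp(1+c-2s)\Big[\mathcal E+\frac{(1-s)^2(1+s+c)}{2c}\,p\mu^2\Big].$$

Both prefactors are nonzero, since $s/c$ is an integer and $1/c$ is irrational. So both square brackets vanish. Their difference is $\frac12pc(5+5c-s)\mu^2$. Hence $\mu=0$, and $\mu^*=0$ by the Lemma.

**The value $s/c=3$.** Put $k=1/c=\sqrt{10}$ and $T=kt$, so that $kq_\pm=(1\pm T)^2/(1\mp T)$. Modulo the solutions of Sec. 6, the one further solution allowed by (5.4) is
$$\alpha_1=m(4-k+T),\qquad\psi_1=m(3-k),\qquad\gamma_1=\tfrac16m(10k-31).$$
In this case the companion of each formula is obtained by $1\leftrightarrow2$, $k\to-k$, $T\to-T$. Add the solution of Sec. 6 with $\chi=k\chi_1$ and $\chi^*=-k\chi_2$.

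Now $rR_{12}/q$ is rational in $T$, with at most double poles at $T=\pm1$, and bounded at infinity. Its five coefficients determine $b_{11},b_{12},b_{21},E_1\chi_1$ and $E_2\chi_2$. The residues of $r\mathcal D$ at $T=\mp1$ then determine $E_1m$ and $E_2m$:
$$\begin{aligned}E_1m&=(3-2k)m\chi_1+\tfrac32(3-k)m^2,\\ E_1\chi_1&=-k\chi_1^2+\tfrac16(4k-13)m\chi_1+\tfrac16(7k-22)m^2.\end{aligned}$$
The rest of $r\mathcal D$ is a multiple of $kT+1$. This and $\delta R_{nn}$ at $T=-k$ give, respectively,
$$\begin{aligned}E_2\chi_1+E_1\chi_2&=8\chi_1\chi_2-m^2+\tfrac16m[(25+8k)\chi_1+(25-8k)\chi_2],\\ 3k(E_2\chi_1-E_1\chi_2)&=78\chi_1\chi_2-\tfrac{41}3m^2-\tfrac12m[(4+k)\chi_1+(4-k)\chi_2].\end{aligned}$$

Thus the $b_{ij}$ and all $E_1,E_2$ derivatives are quadratic forms in $\chi_1,\chi_2,m$. By (2.3) the $E_0$ derivatives are cubic forms.

Suppose $m\ne0$ and let $u_i=\chi_i/m$. Eq. (2.4) and its mirror image are two cubic equations in $u_1,u_2$. By (6.3), their leading terms are nonzero multiples of $u_1^2u_2$ and $u_1u_2^2$. Moreover,
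$$E_1u_1/m=(k-3)(u_1+1)\big(u_1-\tfrac16(k-4)\big).\tag{7.1}$$
The expression $E_2u_1/m$ has degree one in each variable. At the two roots of (7.1) it equals
$$\tfrac76u_2+\tfrac1{36}(72+23k),\qquad\tfrac1{15}(5-k)u_2-\tfrac1{90}(25+6k).\tag{7.2}$$

Neither expression vanishes at the companion roots $u_2=-1$ and $u_2=-\frac16(k+4)$. Hence $u_1$ cannot be constant: it would be a root of (7.1), and (7.2) would fix $u_2$ at a value with $E_2u_2\ne0$. The same holds for $u_2$.

The two cubics therefore share a component on which both variables vary. Its leading form divides $u_1u_2$, so it is a hyperbola
$$(u_1-d_1)(u_2-d_2)=d_0\ne0.$$
Along it, $E_iu_1=-d_0E_iu_2/(u_2-d_2)^2$ holds as an identity of rational functions after division by $m$. Let $u_2\to\infty$. For $i=1$ we find that $d_1$ is a root of (7.1). For $i=2$ we find that $E_2u_1/m$ stays bounded, contrary to (7.2). Thus $m=0$.

## 8. THE PENCILS WITH SPECIAL VALUES OF $\eta$

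It remains to exhibit further pencils at the excluded values. For twisting rays with $s=c$, one may replace $M$ in (1.2) by $M(z+By)$. This is the Kóta-Perjés metric (53) of [8], noted in [6].

The curl-free examples follow. Except in case (d), they are checked by substitution in (2.2), (4.1) and (4.2). Once the other equations hold, the Bianchi identity makes $A_iR_{ni}$, and then $R_{nn}$, proportional to $r^{-P}$. Only that coefficient needs to be computed.

(a) For $\sigma=1$, we have the Newman-Tamburino metric [13]
$$2du\,dr+r^2dy^2+y^2dz^2+\frac{4r}y\,du\,dy+\frac{M+2\ln(ry^2)}{y^2}du^2.$$
It has $R(l,E_1)l\ne0$. Hence $\cos\eta=0$ does not imply flatness, contrary to Sec. 6(b) of [6].

(b) For $\sigma=\frac12$ and any function $j(u)\neq 0$,
$$2du\,dr+r^{12/5}dy^2+r^{4/5}(dz-jy\,du)^2+\Big(M+\tfrac58\int j^2du\Big)r^{-3/5}du^2.$$
Here $b_{12}\ne0$. Waves with a free function on this Kasner space-time go back to [14].

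(c) For $\sigma=2$, take $\varphi(y)$ with $\gamma=\varphi_y/\varphi$ and $N=\gamma_y+2\gamma^2\ne0$, subject to
$$N_{yy}-5\gamma N_y+6\gamma^2N-6N^2=0.$$
The pencil is
$$2du\,dr+r^{6/5}(dy+20\gamma r^{-1/5}du)^2+r^{-2/5}\varphi^2dz^2+[M\varphi^{-8}r^{3/5}-25(5\gamma_y+\gamma^2)r^{4/5}]du^2.$$

(d) For $\sigma=-3$, put $h_1=0$ in the last construction of Sec. 4. This gives $W^4ds_3^2+W^{-2}dz^2$, with the second metric (1.5). For $M>0$ it is the Kasner vacuum with exponents $(\frac23,\frac23,-\frac13)$, so it is vacuum for all $M$. When $v\ne0$, the function $b_0$ depends on $y$ and cannot be removed.

(e) For $s=c=\pm1/\sqrt2$, there is the infinite-dimensional family
$$2du\,dr+r^{1+2c}dy^2+r\,dz^2+M\Phi_0(u,z)r^{-c}du^2,\qquad(1+c)\partial_u\Phi_0=\partial_z^2\Phi_0.$$

(f) For $\sigma=1\pm\sqrt6$ we have $P=(4\mp\sqrt6)/10$. For $u<0$,
$$2du\,dr+r^{1-2P}\Big(|u|^{1/4}dy+\frac{r^Pdu}{\sqrt{2P|u|}}\Big)^2+r^{4P-1}dz^2+\Big(\frac r{4Pu}+M|u|^{1/4}r^{1-P}\Big)du^2.$$
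Here $h_1\ne0$.

The feature noted in each case distinguishes these pencils from (1.2) and (1.3). This proves part (d) of the Theorem.

## 9. CONCLUDING REMARKS

Our result departs from [5,6] at the assertion that the twist parameter and the amplitude of $V$ are both constant for generic $\eta$. A rescaling of $l$ makes one of them constant. In the family (1.3) the other then varies across the rays.

The shearing problem is now solved for every $\Lambda\ne0$. In vacuum, the values of $\eta$ at which pencils other than (1.2) and (1.3) exist are determined exactly. We have not classified all the pencils at those values.
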